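\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Rationality of moduli of bielliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

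\begin{abstract}
We prove that the moduli space of bielliptic curves of genus $g\geq 6$ is rational over $\QQ$ when $g-1$ divides $18$, $30$ or $42$, and that it is rational over $\CC$ when $g=13$. Rationality was previously known for $g\leq 5$. We also prove that the complex moduli space is universally $\CH_0$-trivial for a set of genera of density $91/(12\pi^2)$, which contains all $g$ such that $g-1$ is squarefree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary of the results}
This paper is about the rationality problem for the locus $B_g\subset M_g$ of bielliptic curves, the double covers of curves of genus $1$. This locus is irreducible of dimension $2g-2$. It is known to be rational for $g\leq 5$ and unirational for all $g$.

In Theorem \ref{main} we solve the problem in the first three open genera and in nine further ones. We prove that $B_g$ is rational for
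\[
g=6,\ 7,\ 8,\ 10,\ 11,\ 13,\ 15,\ 16,\ 19,\ 22,\ 31,\ 43 .
\]
Except for $g=13$, where we work over $\CC$, the result holds over $\QQ$.

The proof has two parts. In Theorem \ref{reduction} we establish birational equivalences between bielliptic loci of different genera, and we relate them to moduli of genus-$1$ curves with unordered marked points. For odd $n$, we find that $B_{n+1}$ is birational to the moduli space of nodal curves $C\cup R$, where $C$ has genus $1$ and $R$ is a parametrized rational curve that meets $C$ at $n$ points. These curves have arithmetic genus $n$. For $n=7$ and $n=9$ we realize them as linear sections of Mukai's homogeneous varieties, and in Theorem \ref{sevennine} we parametrize them by choosing $R$ first. A key step, Proposition \ref{immersion}, extends Mukai's uniqueness theorem to all nodal linear sections.

Our last result concerns infinitely many genera. In Theorem \ref{zerocycles} we prove that $B_g$ is universally $\CH_0$-trivial, provided that $g-1$ is not divisible by $8$, by $27$, or by the square of a prime $p\geq5$. For these genera, about $77\%$ of all, neither unramified cohomology nor the decomposition of the diagonal can obstruct rationality.

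\subsection{Literature and earlier results}
The hyperelliptic locus is rational in every genus, by work of Katsylo and Bogomolov \cite{katsylo}, \cite{bk}. For the bielliptic locus over $\CC$, rationality is due to Bardelli and Del Centina for $g=3,4$ \cite{bd3}, \cite{bd4}, and to Casnati and Del Centina for $g=5$ \cite{cd5}. The latter authors proved unirationality for $g\geq6$ \cite{cd}. Stoenic\u a \cite{stoenica} has recently proved the unirationality of the corresponding locus in the Hilbert scheme of canonical curves. We know of no earlier proof of rationality for any $g\geq 6$.

The linear sections that we use were introduced by Mukai \cite{mukai7}, \cite{mukai9}. Farkas and Verra \cite{fv} used irreducible nodal sections to parametrize moduli of spin curves, and Swinarski \cite{swinarski} exhibited some reducible nodal sections in genus $7$. R\'ios Ortiz \cite{rios} has used Mukai's models to prove that $M_7$ and $M_9$ are stably rational. Our comparison of quotients rests on the no-name method, see \cite{cts}, and on O'Neil's obstruction map \cite{oneil}.

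\subsection{Further directions}
We do not settle the problem for all $g$. The smallest genera that remain open are $9$, $12$ and $14$. Theorem \ref{zerocycles} applies to the last two, but we do not know whether $B_9$ is universally $\CH_0$-trivial.

\subsection{Notation}
Unless we say otherwise, varieties and maps are defined over $\QQ$. We check geometric properties, such as the birationality of a given map, on complex points. We write $Y\approx Z$ for birational equivalence, and $Y/G$ for a model of the field of $G$-invariant rational functions. The space $\PP(V)$ parametrizes lines in $V$.

We use the \emph{no-name lemma} in the following form. Suppose that a linear algebraic group $G$ acts generically freely on $Y$. If $Z\to Y$ is a $G$-equivariant vector bundle or affine bundle, or the projectivization of a $G$-equivariant vector bundle, then $Z/G\approx Y/G\times\A^r$, where $r$ is the relative dimension. For a finite group, generically free means faithful.

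\section{Moduli spaces of bielliptic curves as quotients}

\subsection{General setting}
Fix an elliptic curve $E$ with invariant $j$ over the rational function field $F=\QQ(j)$. We set
\[
V_n:=H^0(E,\OO(n\cdot 0)),\qquad \Gamma_n:=E[n]\rtimes\{\pm1\}.
\]
The finite group scheme $\Gamma_n$ is the group of automorphisms of the curve $E$ that preserve the class of $n\cdot0$. It acts on the linear system $\PP(V_{rn})$ for all $r\geq1$, faithfully if $rn\geq3$. Through its function field, a variety over $F$ determines a birational class over $\QQ$, of dimension one higher. With this convention, we define $X_n:=\PP(V_n)/\Gamma_n$.

\begin{proposition}\label{quotient}
We have $X_n\approx M_{1,n}/\mathfrak S_n$ for $n\geq3$, and $B_{n+1}\approx\PP(V_{2n})/\Gamma_n$ for $n\geq2$.
\end{proposition}

\begin{proof}
Over an algebraically closed field, a genus-$1$ curve $C$ with a divisor class $\xi$ of degree $n$ is isomorphic to its Jacobian with the class $n\cdot0$. For general $C$, the isomorphism is unique up to $\Gamma_n$. Hence $\PP(V_{rn})/\Gamma_n$ parametrizes birationally the triples $(C,\xi,D)$ with $D\in|r\xi|$. For $r=1$ this is the first claim. For $r=2$, such a triple is the same as a double cover of $C$ branched along $D$. The second claim follows, because a general bielliptic curve of genus at least $3$ has only one bielliptic involution.
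\end{proof}

\subsection{Quotients via the obstruction map}
A $\Gamma_n$-torsor over a field $K\supset F$ is given by a quadratic twist $E'$ of $E_K$ and a class $\tau\in H^1(K,E'[n])$. We write ${}^\tau Y$ for the twist of a $\Gamma_n$-variety $Y$. Twisting $(E,n\cdot 0)$ gives a curve $C$ with a Galois-invariant class $\xi$. Let $\Ob_n(\tau)\in\Br(K)[n]$ be the obstruction to representing $\xi$ by a $K$-rational divisor, see \cite[Section 2]{cfoss}. The obstruction is additive in the divisor class. Therefore ${}^\tau\PP(V_{rn})$ is a Severi--Brauer variety of class $\pm r\Ob_n(\tau)$, and so are its dual and its twisted linear subspaces.

The map $\Ob_n$ is quadratic, and its associated bilinear form is the cup product for the Weil pairing \cite{zarhin}, \cite{oneil}. Let $n=ab$ with $a$ and $b$ coprime, and write $\tau=\tau_a+\tau_b$ according to $E'[n]=E'[a]\times E'[b]$. These two factors are orthogonal, and the inclusion $E'[a]\subset E'[n]$ replaces $(C,\xi)$ with $(C,b\xi)$. Thus
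\begin{equation}\label{obstruction}
\Ob_{ab}(\tau)=b\Ob_a(\tau_a)+a\Ob_b(\tau_b).
\end{equation}

\begin{definition}
Two $F$-varieties $Y$ and $Z$ with faithful $\Gamma_n$-actions are \emph{equivalent} if the following holds for every torsor $\tau$ over every field $K\supset F$. If one of ${}^\tau Y$ and ${}^\tau Z$ has a $K$-point, then both are $K$-rational.
\end{definition}

\begin{lemma}\label{compare}
If $Y$ and $Z$ are equivalent, then $Y/\Gamma_n\times\A^{\dim_F Z}\approx Z/\Gamma_n\times\A^{\dim_F Y}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the generic fiber of $Y\to Y/\Gamma_n$. The twist ${}^\tau Y$ has a tautological point, so ${}^\tau Z$ is rational. The latter is the generic fiber of $(Y\times Z)/\Gamma_n\to Y/\Gamma_n$. Hence $(Y\times Z)/\Gamma_n$ is birational to the left-hand side, and by symmetry also to the right-hand side.
\end{proof}

The following quotients by $2$- and $3$-torsion are rational for every elliptic curve.

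\begin{lemma}\label{small}
Let $E'$ be an elliptic curve over a field $K$ of characteristic $0$.
\begin{enumerate}
\item If $\PP^2$ is the plane of a Weierstrass model of $E'$, then $\PP^2/E'[3]$ is $K$-rational.
\item Let $U$ be a representation of $E'[2]$ over $K$ without invariants, in which each of the three non-trivial characters has multiplicity $m\geq1$. Then $U/E'[2]$ is $K$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane is birational to the total space of the Hesse pencil, spanned by $E'$ and its Hessian. The generic member $E_t$ is an elliptic curve over $K(t)$, with origin at the base point $0\in E'$. The group $E'[3]$ acts on it as the group of translations by $E_t[3]$. Since $E_t/E_t[3]\cong E_t$, we get $\PP^2/E'[3]\approx\PP^2$ over $K$.

For the second part, let $L$ be the cubic \'etale algebra of functions on the non-trivial characters. Then $U\cong L^m$, and $E'[2]$ acts by multiplication as the group $\{x\in L^*: x^2=1,\ N(x)=1\}$. This group is the kernel of the endomorphism $x\mapsto x^2/N(x)$ of the rational torus $R_{L/K}\mathbb G_m$. So $L/E'[2]$ is rational, and the no-name lemma applies to the projection $L^m\to L$.
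\end{proof}

Let $a$ be prime to $3$, and let $Y$ be a variety with a faithful action of $\Gamma_a$. The group $\Gamma_{3a}$ acts faithfully on $Y\times\PP(V_3^\vee)$ through its quotients $\Gamma_a$ and $\Gamma_3$. The generic fiber of the quotient over $Y/\Gamma_a$ is $\PP^2/E'[3]$, for a quadratic twist $E'$ of $E$. By Lemma \ref{small},
\begin{equation}\label{three}
\big(Y\times\PP(V_3^\vee)\big)/\Gamma_{3a}\approx Y/\Gamma_a\times\A^2 .
\end{equation}

\subsection{Changing the genus}

\begin{theorem}\label{reduction}
Let $m\geq3$ be odd. Then:
\begin{enumerate}
\item $B_{m+1}\approx X_m\times\A^m$;
\item $B_{2m+1}\approx B_{m+1}\times\A^{2m}$;
\item $B_{3m+1}\approx B_{m+1}\times\A^{4m}$, if $3$ does not divide $m$.
\end{enumerate}
Moreover, $B_{13}\approx B_5\times\A^{16}$.
\end{theorem}

\begin{proof}
(1) Let $\mathcal A\subset\End(V_{2m})$ be the $F$-algebra spanned, over $\overline F$, by the linear lifts of the translations in $E[m]$. Their commutator is the Weil pairing of level $2m$, which is non-degenerate on $E[m]$. So $\mathcal A$ is central simple of degree $m$. It has a module of dimension $2m$, hence its index divides both $m$ and $2$, and it is split. We can thus write $V_{2m}=V'\otimes V''$, with $\mathcal A=\End(V')$ and $\dim V''=2$.

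The involution $\iota=[-1]^*$ of $V_{2m}$ normalizes $\mathcal A$, so $\iota=\iota'\otimes\iota''$, where $(\iota'')^2$ is a scalar. The even and odd functions in $V_{2m}$ span spaces of dimensions $m+1$ and $m-1$. Therefore $\iota''$ has non-zero trace, and by Cayley--Hamilton it is a scalar.

It follows that $\Gamma_m$ acts on $\PP(V_{2m})=\PP(V'\oplus V')$ diagonally, through a faithful action on $\PP(V')$. Projection to the first summand is an equivariant vector bundle of rank $m$ on its domain of definition, so
\[
B_{m+1}\approx\PP(V')/\Gamma_m\times\A^m .
\]
The twists of $\PP(V')$ and $\PP(V_m)$ have classes $\pm2\Ob_m(\tau)$ and $\pm\Ob_m(\tau)$. As $m$ is odd, these two varieties are equivalent. Both have dimension $m-1$, and Lemma \ref{compare} gives the claim.

(2) We begin with a construction that is valid for $m$ of either parity. There is an isomorphism $\OO(4m\cdot0)\cong[2]^*\OO(m\cdot 0)$, so $E[2]$ acts linearly on $V_{4m}$. Since $[2]_*\OO$ is geometrically a sum of four line bundles of degree $0$, each character has multiplicity $m$. Write $V_{4m}=V_m\oplus U$, where $U$ is the sum of the non-trivial eigenspaces. Under $[2]$, each element of $\Gamma_{2m}$ covers an element of $\Gamma_m$. So $\Gamma_{2m}$ preserves this decomposition, and it acts on $\PP(V_m)$ through $\Gamma_{2m}/E[2]\cong\Gamma_m$. Projection from $\PP(U)$ gives
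\begin{equation}\label{bundle}
B_{2m+1}\approx\mathcal U/\Gamma_{2m},\qquad \mathcal U:=\mathcal Hom(\OO(-1),U\otimes\OO)\ \text{ on }\ \PP(V_m).
\end{equation}

When $m$ is odd, $\Gamma_{2m}=E[2]\times\Gamma_m$. The generic fiber of $\mathcal U/\Gamma_m\to X_m$ is then a representation of $E[2]$ as in Lemma \ref{small}. Hence $B_{2m+1}\approx X_m\times\A^{3m}$, and we conclude by (1).

(3) By \eqref{obstruction}, the $\Gamma_{3m}$-varieties $\PP(V_{3m})$ and $\PP(V_m)\times\PP(V_3^\vee)$ are equivalent. Lemma \ref{compare} and \eqref{three} give $X_{3m}\times\A^{m+1}\approx X_m\times\A^{3m+1}$. We multiply by $\A^{2m-1}$ and apply (1) to both sides.

For the last claim, we take $m=6$ in \eqref{bundle}. Let $U'$ be the space of functions on $E[4]$ that have sum zero on each coset of $E[2]$. It is a representation of $\Gamma_4$, hence of $\Gamma_{12}$. It has dimension $12$, and each non-trivial character of $E[2]$ has multiplicity $4$ in it. In the fibers of $\mathcal U$ these multiplicities are $6$, so a general element of $\mathcal Hom_{E[2]}(U'\otimes\OO,\mathcal U)$ is injective. This bundle descends to a vector space over the function field of $X_6$. Thus there is a $\Gamma_{12}$-equivariant injection $U'\otimes\OO\to\mathcal U$ of bundles over a dense invariant open subset of $\PP(V_6)$.

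Its cokernel $\mathcal U_0$ has rank $6$, and $\Gamma_{12}$ acts faithfully on the total space of $\mathcal U_0$. By the no-name lemma,
\[
B_{13}\approx\mathcal U_0/\Gamma_{12}\times\A^{12}.
\]
The base of $\mathcal U_0$ is open in an invariant linear subspace of $\PP(V_{24})$. So ${}^\tau\mathcal U_0$ has a point if and only if $2\Ob_{12}(\tau)=0$, and in that case it is rational. By \eqref{obstruction}, this condition means that $2\Ob_4(\tau_4)=\Ob_3(\tau_3)=0$. Hence $\mathcal U_0$, of dimension $11$, is equivalent to $\PP(V_8)\times\PP(V_3^\vee)$, of dimension $9$. Lemma \ref{compare} and \eqref{three} give $\mathcal U_0/\Gamma_{12}\times\A^9\approx B_5\times\A^{13}$, which completes the proof.
\end{proof}

We will use part (1) in the following form. Define
\[
Y_n:=\big(M_{1,n}\times(\PP^1)^n\big)/\mathfrak S_n .
\]
This space parametrizes a genus-$1$ curve $C$, a set $D\subset C$ of $n$ points, and a map $D\to\PP^1$. The no-name lemma for the permutation representation gives $Y_n\approx X_n\times\A^n$. Therefore
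\begin{equation}\label{BY}
B_{n+1}\approx Y_n\qquad\text{for odd } n\geq3 .
\end{equation}

\subsection{An example: five points}
We treat $n=5$ with the quintic del Pezzo surface, which is also the basis of Shepherd-Barron's parametrization of $M_6$ \cite{sb}. The proof exchanges line bundles on a genus-$1$ curve for points, and thereby eliminates the choice of a square root. Pagani \cite[Theorem 1]{pagani} uses this technique for covers with ordered branch points.

\begin{proposition}\label{five}
The space $Y_5$ is rational.
\end{proposition}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at four rational points $p_1,\dots,p_4$ in general position. The group $\mathfrak S_5$ acts on $S$ and permutes its five conic classes. On a smooth $C\in|-K_S|$, with plane class $H$, these classes restrict to
\[
\xi_i=H-p_i\quad(1\leq i\leq4),\qquad \xi_5=2H-p_1-\dots-p_4 .
\]
The rule $C\mapsto(\Pic^2C,\xi_1,\dots,\xi_5)$ defines an equivariant rational map $|-K_S|\dashrightarrow M_{1,5}$ between varieties of dimension $5$.

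Suppose that $C$ and $C'$ have the same image. Every isomorphism $\Pic^2C\to\Pic^2C'$ is induced by an isomorphism $C\to C'$, so one of the latter preserves all the $\xi_i$. It then preserves $2H=\xi_1+\dots+\xi_4-\xi_5$. Translation by a $2$-torsion point $\eta$ fixes the $\xi_i$ and adds $\eta$ to $H$. So we may assume that the isomorphism preserves $H$, and hence each $p_i$. It is then induced by the identity of $\PP^2$, and $C=C'$.

Our map is therefore birational, and $Y_5\approx(|-K_S|\times\A^5)/\mathfrak S_5$. By the no-name lemma, this is birational to $\A^5/\mathfrak S_5\times\A^5$, which is rational.
\end{proof}

\section{Moduli spaces of genus-one curves with seven and nine points}\label{mukaisection}

This section is devoted to the following result.

\begin{theorem}\label{sevennine}
The spaces $Y_7$ and $Y_9$ are rational.
\end{theorem}

A general point of $Y_n$ gives a stable curve $C\cup R$ of genus $n$, obtained by gluing $C$ to $R=\PP^1$ along $D$. We will see that this curve is a linear section of a homogeneous variety $\Sigma$, in an essentially unique way. The component $R$ spans a hyperplane in the span of $C\cup R$. So, once $R\subset\Sigma$ is chosen, the linear section varies in a projective space. It remains to classify rational curves in $\Sigma$, which is a problem in linear algebra.

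From now on $n$ is $7$ or $9$. For $n=7$, let $W$ be a split quadratic space of dimension $10$, and let $\Sigma\subset\PP(V)=\PP^{15}$ be one family of maximal isotropic subspaces, in its spinor embedding. For $n=9$, let $W$ be a symplectic space of dimension $6$, and let $\Sigma\subset\PP(V)=\PP^{13}$ be its Lagrangian Grassmannian. We write $\widetilde G$ for $\mathrm{Spin}(W)$, respectively $\mathrm{Sp}(W)$, and $G$ for the adjoint group. The dimension $d$ of $\Sigma$ is $10$, respectively $6$, and $\dim V=23-n=n+d-1$.

The variety $\Sigma$ is arithmetically Cohen--Macaulay of degree $2n-2$, with $\omega_\Sigma=\OO(2-d)$. The quadrics that contain it form a non-trivial irreducible representation $I$ of $\widetilde G$, of dimension $\binom{n-2}{2}$. For $P\in\Gr(n,V)$, we set $\Sigma_P:=\Sigma\cap\PP(P)$. If $\Sigma_P$ is a curve, the equations of $P$ form a regular sequence on the cone over $\Sigma$. Then $\Sigma_P$ is a connected, canonically embedded curve of genus $n$, and the restriction $I\to\Sym^2P^\vee$ is injective.

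We use the following theorem of Mukai (\cite[Theorem 0.4 and Section 5]{mukai7}, \cite[Theorems A and B]{mukai9}): \emph{the map $\Gr(n,V)/G\dashrightarrow M_n$ given by $P\mapsto\Sigma_P$ is birational.}

\subsection{The geometry of the nodal linear sections}
In this subsection we work over $\CC$.

\begin{lemma}\label{quadrics}
Let $N\subset V$ be a subspace such that $I\to\Sym^2N^\vee$ is injective.
\begin{enumerate}
\item The only element of $G$ that fixes $\PP(N)$ pointwise is the identity.
\item If $\rho$ is a non-trivial one-parameter subgroup of $\widetilde G$, then $N$ is not contained in the sum of the weight spaces of $\rho$ of non-negative weight.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\widetilde G$ that acts by a scalar on $N$ acts by a scalar on $I$. The simple group $G$ acts faithfully on $\PP(I)$, and this proves (1). The weights of $\rho$ on $I$ have sum zero and are not all zero. So there is a non-zero $q\in I$ with $q(\rho(t)v)=t^wq(v)$ and $w<0$. This quadric vanishes at every $v$ for which $\rho(t)v$ has a limit at $t=0$, and this proves (2).
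\end{proof}

Let $\Omega\subset\Gr(n,V)$ be the open set where $\Sigma_P$ is a nodal curve. Such a curve is stable, because its dualizing sheaf is ample. We get a morphism $f\colon\Omega\to\overline{\mathcal M}_n$ to the moduli stack.

\begin{proposition}\label{immersion}
The morphism $f$ is smooth. For $P_1,P_2\in\Omega$, every isomorphism $\Sigma_{P_1}\to\Sigma_{P_2}$ is induced by an element of $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{quadrics}, the stabilizer of $P\in\Omega$ embeds in the finite group $\Aut(\Sigma_P)$. So the Lie algebra of $G$ spans a trivial subbundle $\mathfrak g\otimes\OO$ of $T_\Omega$. The differential of $f$ induces a map
\[
T_\Omega/(\mathfrak g\otimes\OO)\longrightarrow f^*T_{\overline{\mathcal M}_n}
\]
of vector bundles of rank $3n-3$. Its determinant $s$ is a section of the line bundle of class $K_\Omega-f^*K_{\overline{\mathcal M}_n}$. It is non-zero, because $f$ is dominant.

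A general line $\ell\subset\Gr(n,V)$ is a Lefschetz pencil of hyperplane sections of a smooth K3 surface of degree $2n-2$. In particular $\ell\subset\Omega$. The total space of the pencil has $\chi(\OO)=2$ and Euler number $2n+22$, so $\lambda\cdot\ell=n+1$ and $\delta\cdot\ell=6n+18$. The canonical class of the stack is $13\lambda-2\delta$ \cite{hm}, hence
\[
f^*K_{\overline{\mathcal M}_n}\cdot\ell=13(n+1)-2(6n+18)=n-23=-\dim V=K_{\Gr(n,V)}\cdot\ell .
\]
Thus $s$ has no zero on $\ell$. Every non-zero effective divisor of the Grassmannian meets $\ell$, so $s$ has no zero on $\Omega$. This proves that $f$ is smooth.

By Mukai's theorem, there is a dense invariant open subset of $\Omega$ on which the fibers of $f$ are single orbits. Its complement is a union of orbits of dimension $\dim G$, so it does not dominate $M_n$. Hence there is a dense open set $M^\circ\subset M_n$ of curves without automorphisms, over which the entire geometric fibers of $f$ are single orbits.

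Now use the given isomorphism to identify $\Sigma_{P_1}$ with $\Sigma_{P_2}$. Choose a deformation $\mathcal C$ of this curve over $A=\CC[[t]]$, with generic fiber in $M^\circ$. Since $f$ is smooth, the two embeddings of the special fiber extend to embeddings $\iota_1,\iota_2\colon\mathcal C\to\Sigma_A$ as relative linear sections. After a finite base change, there is $\gamma\in\widetilde G(\CC((t)))$ such that $\gamma\iota_1=\iota_2$ on the generic fiber. It is enough to prove that $\gamma\in\widetilde G(A)$, for then we can set $t=0$. By the Cartan decomposition, after moving $\iota_1$ and $\iota_2$ by elements of $\widetilde G(A)$, we may assume that $\gamma=\rho(t)$ for a one-parameter subgroup $\rho$.

By adjunction, $\iota_i^*\OO(1)\cong\omega_{\mathcal C/A}$. So $\iota_i$ is given by a linear map
\[
u_i\colon H^0(\mathcal C,\omega_{\mathcal C/A})^\vee\longrightarrow V\otimes A,
\]
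whose reduction modulo $t$ has image $P_i$. We have $\rho(t)u_1=cu_2$ for some $c\in\CC((t))^*$, say of valuation $e$. Compare the components of weight $w$. If $w<e$, the component of $u_1$ vanishes modulo $t$. If $w>e$, the component of $u_2$ does. So $P_1$ lies in weights $\geq e$, and $P_2$ lies in weights $\leq e$. We apply Lemma \ref{quadrics} to $(P_1,\rho)$ if $e\geq0$, and to $(P_2,\rho^{-1})$ if $e\leq0$. In both cases $\rho$ is trivial.
\end{proof}

\subsection{Residual curves}
Let $\mathcal H$ be the space of morphisms $\varphi\colon\PP^1\to\Sigma$ of degree $n-2$. It is smooth of dimension $d+(d-2)(n-2)$, and it is geometrically irreducible \cite{thomsen}. Let $\PP(N_\varphi)$ be the span of $R:=\varphi(\PP^1)$. We define $\mathcal H^\circ$ as the open set where $\dim N_\varphi=n-1$ and $I\to\Sym^2N_\varphi^\vee$ is injective. It is not empty, by Lemma \ref{examples} in the appendix.

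For $\varphi\in\mathcal H^\circ$, the curve $R$ is a rational normal curve in its span. Its ideal there is generated by $\binom{n-2}2=\dim I$ quadrics, so
\begin{equation}\label{cutout}
\Sigma\cap\PP(N_\varphi)=R\quad\text{as schemes.}
\end{equation}
By Lemma \ref{quadrics}, the group $G$ acts freely on $\mathcal H^\circ$. The quotient has dimension $50-45=5$ for $n=7$, and $34-21=13$ for $n=9$.

\begin{proposition}\label{residual}
We have $Y_n\approx\mathcal H/G\times\A^{d-1}$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the variety of pairs $(\varphi,P)\in\mathcal H^\circ\times\Gr(n,V)$ with $N_\varphi\subset P$. If $L_\varphi\subset V$ is the line $\varphi(\infty)$, then $\mathcal I$ is the projectivization of the rank-$d$ bundle with fibers $\Hom(L_\varphi,V/N_\varphi)$. The center of $\widetilde G$ acts trivially on this bundle. So $\mathcal I/G\approx\mathcal H/G\times\A^{d-1}$, and this variety has dimension $2n=\dim Y_n$.

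Fix $\varphi$, and let $P$ be general. By \eqref{cutout}, the scheme $\Sigma_P$ is cut out by $d-1$ general members of a linear system with base scheme $R$. By Bertini's theorem it is a smooth curve away from $R$. Along $R$, the differentials of the equations are general members of a space of sections that generates $N^\vee_{R/\Sigma}(1)$, a bundle of rank $d-1$. Their determinant therefore has only simple zeros. Away from these zeros $\Sigma_P$ is smooth. At each zero, $d-2$ of the equations define a smooth surface, in which the remaining one defines a node with $R$ as a branch. Thus $\Sigma_P=C\cup R$ is nodal, and $C$ is smooth.

Set $D=C\cap R$. The dualizing sheaf $\OO(1)$ has degree $n-2$ on $R$, so $D$ consists of $n$ points. It has degree $n$ on $C$, so $\deg\omega_C=0$ and $\chi(\OO_C)=0$. The sections of $\omega_C$ are the sections of $\omega_{\Sigma_P}$ that vanish on $R$, and these form the one-dimensional space $(P/N_\varphi)^\vee$. Hence $h^0(\OO_C)=h^1(\OO_C)=1$, and $C$ is a connected curve of genus $1$.

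We obtain a rational map
\[
\mathcal I/G\dashrightarrow Y_n,\qquad(\varphi,P)\mapsto(C,D,\varphi^{-1}|_D).
\]
Suppose that $(\varphi,P)$ and $(\varphi',P')$ have the same image. The resulting isomorphism $C\to C'$ glues with $\varphi'\varphi^{-1}$ to an isomorphism $\Sigma_P\to\Sigma_{P'}$. By Proposition \ref{immersion} it is induced by some $\gamma\in G$, and then $(\varphi',P')=\gamma(\varphi,P)$. So our map is generically injective. Its source and target have the same dimension, hence it is birational.
\end{proof}

\subsection{Birational geometry of the space of rational curves}

\begin{proof}[Proof of Theorem \ref{sevennine}]
By Proposition \ref{residual}, it is enough to show that $\mathcal H/G$ is rational. The tautological sequence of $\Sigma$ pulls back under $\varphi$ to
\[
0\to\mathcal Q^\vee\to W\otimes\OO_{\PP^1}\to\mathcal Q\to0 .
\]
The bundle $\mathcal Q$ has rank $5$ and degree $10$ for $n=7$, and rank $3$ and degree $7$ for $n=9$. Orthogonal, respectively symplectic, extensions of $\mathcal Q$ by the isotropic subbundle $\mathcal Q^\vee$ are classified by
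\[
T:=H^1(\PP^1,\Lambda^2\mathcal Q^\vee),\qquad\text{respectively}\qquad T:=H^1(\PP^1,\Sym^2\mathcal Q^\vee).
\]
On a curve, $H^1$ commutes with base change, so the extension class extends along any deformation of $\mathcal Q$. The middle term stays trivial under small deformations. Hence $\mathcal Q$ is balanced for general $\varphi$:
\[
\mathcal Q\cong\OO(2)^5\quad(n=7),\qquad\mathcal Q\cong\OO(3)\oplus\OO(2)^2\quad(n=9).
\]

Fix this bundle. The extensions with trivial middle term form a non-empty open subset of $T$. Such an extension gives a map $\varphi$, once we choose an isometry between $W$ and the sections of the middle term. For $n=7$ we choose it so that the isotropic subspaces belong to the family $\Sigma$. The map $\varphi$ is well defined up to $G$, and two extensions give the same $G$-orbit exactly when they differ by an automorphism of $\mathcal Q$. Therefore $\mathcal H/G\approx T/\Aut(\mathcal Q)$.

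\emph{The case $n=7$.} Write $\mathcal Q=A\otimes\OO(2)$, with $\dim A=5$. As $h^1(\OO(-4))=3$, the space $T$ consists of triples of skew forms on $A$, and the group is $\GL(A)$. In a basis $e_1,e_2,f_1,f_2,f_3$ of $A^\vee$, consider
\[
\omega_1=e_1\wedge f_1+e_2\wedge f_2,\qquad\omega_2=e_1\wedge f_2+e_2\wedge f_3 ,
\]
and let $H$ be the stabilizer of this pair. Let $A_0\subset A$ be the subspace $e_1=e_2=0$. The kernels of the forms $s\omega_1+t\omega_2$ describe a smooth conic in $\PP(A_0)$, which $H$ fixes pointwise. So an element of $H$ acts on $A_0$ by a scalar. It acts on $A/A_0$ by the inverse scalar, because $\omega_1$ embeds $A/A_0$ in $A_0^\vee$. The elements with scalar $1$ form a subspace of $\Hom(A/A_0,A_0)$ defined by two independent linear equations.

Thus $H=\mathbb G_a^4\rtimes\mathbb G_m$ is triangular over $\QQ$. The orbit of $(\omega_1,\omega_2)$ has dimension $20$, so it is open in the space of pairs, and $T/\GL(A)\approx\Lambda^2A^\vee/H$. This is rational by Miyata's theorem \cite{miyata}, which states that the invariant field of a triangular linear group is purely transcendental.

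\emph{The case $n=9$.} Write $\mathcal Q=\OO(3)\oplus(A\otimes\OO(2))$, with $\dim A=2$, and set $S_i:=H^0(\OO(i))$. The subbundle $\Sym^2A^\vee\otimes\OO(-4)$ of $\Sym^2\mathcal Q^\vee$ is invariant under $\Aut(\mathcal Q)$. It gives an invariant subspace of $T$ of dimension $9$. By Serre duality, the quotient is
\[
T'=S_4^\vee\oplus\Hom(A,S_3^\vee).
\]
An automorphism of $\mathcal Q$ is a triple $(c,h,u)\in\mathbb G_m\times\GL(A)\times\Hom(A,S_1)$. It acts on $T'$ by
\[
(\alpha,\beta)\mapsto\big(c^2\alpha,\ c(\beta\circ h+\mu_\alpha\circ u)\big),
\]
where $\mu_\alpha\colon S_1\to S_3^\vee$ is contraction with $\alpha$.

For a general pair, $\mu_\alpha$ is injective and $\beta$ maps $A$ isomorphically onto its cokernel. The pairs with these properties and with a given $[\alpha]\in\PP^4$ form one orbit. The stabilizer is $\{\pm1\}$, which acts trivially on $T$. So $\Aut(\mathcal Q)/\{\pm1\}$ acts generically freely on $T'$, with quotient $\PP^4$. The no-name lemma for the affine bundle $T\to T'$ gives $T/\Aut(\mathcal Q)\approx\PP^4\times\A^9$.
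\end{proof}

\section{Rationality properties of the bielliptic locus}

\subsection{Rationality}

\begin{theorem}\label{main}
Let $g\geq6$. If $g-1$ divides $18$, $30$ or $42$, then $B_g$ is rational over $\QQ$. Moreover, $B_{13}$ is rational over $\CC$.
\end{theorem}

\begin{proof}
By \eqref{BY}, Proposition \ref{five} and Theorem \ref{sevennine}, the loci $B_6$, $B_8$ and $B_{10}$ are rational. Part (3) of Theorem \ref{reduction}, with $m=5,7$, gives the genera $16$ and $22$. Part (2), with $m=5,7,9,15,21$, then gives the genera $11,15,19,31,43$.

For $m=3$, parts (1) and (2) give $B_7\approx X_3\times\A^9$. By the no-name lemma, $X_3\times\A^6\approx\PP(V_3^{\oplus3})/\Gamma_3$. The latter parametrizes genus-$1$ curves embedded in $\PP^2$ with degree $3$, so it is birational to the $\PP^9$ of plane cubics. Hence $B_7$ is rational.

Finally, $B_{13}\approx B_5\times\A^{16}$, and $B_5$ is rational over $\CC$ by \cite{cd5}.
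\end{proof}

\subsection{Zero-cycles}
We now work over $\CC$, so that $F=\CC(j)$. For a smooth projective variety $Y$ over a field $K$, we write $A_0(Y)$ for the group of zero-cycles of degree $0$ modulo rational equivalence. If $Y$ has a rational point, it is \emph{universally $\CH_0$-trivial} when $A_0(Y_L)=0$ for every field $L\supset K$. This property is a stable birational invariant, and we apply it to arbitrary varieties through their smooth projective models. It holds if and only if the generic point of $Y$ is rationally equivalent, over $K(Y)$, to a $K$-point. See \cite[Section 1]{actp}. If a universally $\CH_0$-trivial variety has a dominant rational map of degree $e$ to $Y$, then $e$ annihilates every $A_0(Y_L)$.

\begin{theorem}\label{zerocycles}
Let $g\geq3$. Suppose that $g-1$ is not divisible by $8$, by $27$, or by $p^2$ for any prime $p\geq5$. Then $B_g$ is universally $\CH_0$-trivial.
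\end{theorem}

These genera have density $\frac78\cdot\frac{26}{27}\cdot\prod_{p\geq5}(1-p^{-2})=91/(12\pi^2)$. The proof treats one prime at a time, and for the large primes it uses the following lemma.

\begin{lemma}\label{prime}
Let $E'$ be an elliptic curve over a field $K\supset\CC$, and let $p$ be an odd prime. Then $Z=|p\cdot0|/E'[p]$ is universally $\CH_0$-trivial over $K$.
\end{lemma}

\begin{proof}
The quotient map shows that $Z$ has a dense set of $K$-points, and that $p^2$ annihilates every $A_0(Z_L)$. By restriction and corestriction, it is enough to prove that $Z$ becomes stably rational over an extension of degree prime to $p$. We may thus assume that the Galois group acts on $E'[p]$ through a $p$-group. Then there is a rational point $a$ of order $p$, and $E'[p]/\langle a\rangle$ is a constant group.

The bundle $\OO(p\cdot0)$ is a pull-back from $E'/\langle a\rangle$, and $\langle a\rangle$ acts on its sections by the regular representation. Choose eigencoordinates $x_i$, indexed by the characters $i\in\ZZ/p$. The monomials of degree $0$ correspond to the augmentation ideal of $\ZZ[\ZZ/p]$, and the invariant ones correspond to its square. So the function field of $|p\cdot0|/\langle a\rangle$ is generated by the $y_i=x_{i-1}x_{i+1}/x_i^2$, with the single relation $\prod y_i=1$.

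The other $p$-torsion points permute the eigenlines cyclically. So a suitable generator $\sigma$ of $E'[p]/\langle a\rangle$ sends each $y_i$ to a constant multiple of $y_{i+1}$. Put $z_i=\sigma^i(y_0)$. Then $Z$ is birational to the quotient of $\{\prod z_i=c\}$ by cyclic permutation, for some $c\in K^*$.

Let $\sigma$ multiply a new variable $w$ by a primitive $p$-th root of unity, and set $v=w^p$. By the no-name lemma, $Z\times\A^1$ is birational to the total space of the norm equation $N_{K(w)/K(v)}(z)=c$. Over $K(v)$, this equation is birational to the Severi--Brauer variety of the symbol algebra $(v,c)$ of degree $p$ \cite{amitsur}. Since $(v,c)\cong(c,v^{-1})$, it is also birational to the equation $N(z')=v^{-1}$, where $N$ is the norm of $K[x]/(x^p-c)$. This last equation can be solved for $v$. Hence $Z\times\A^1$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zerocycles}]
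We first treat $g=p+1$, where $p\geq5$ is prime. Let $\Gamma_p$ act on $\A^1$ through $\{\pm1\}$. By Theorem \ref{reduction} and the no-name lemma, $B_{p+1}$ is stably birational to $(\PP(V_p)\times\A^1)/\Gamma_p$. This variety maps to $\A^1_F/\{\pm1\}$, a rational surface over $\CC$. Choose a smooth projective model $\pi\colon Y\to\PP^2$ of this fibration. Its generic fiber is a model of the variety of Lemma \ref{prime}, for a quadratic twist of $E$. In particular, $\pi$ has a rational section $s$.

Let $\eta\in Y(\CC(Y))$ be the generic point. The points $\eta$ and $s(\pi(\eta))$ lie in one fiber, which is a base change of the generic fiber. They are rationally equivalent by Lemma \ref{prime}. The second point comes from a smooth rational surface that maps to $Y$, so it is rationally equivalent to a complex point. Thus $Y$, and with it $B_{p+1}$, is universally $\CH_0$-trivial.

In general, put $n=g-1$. Let $p$ be any prime, and let $q$ be the largest power of $p$ that divides $n$. The map
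\[
\PP(V_{2n})/\Gamma_q\dashrightarrow\PP(V_{2n})/\Gamma_n\approx B_g
\]
has degree $(n/q)^2$, which is prime to $p$. As $p$ varies, these degrees have no common factor. So it is enough to show that the source is universally $\CH_0$-trivial.

If $q=1$, the source is the quotient of a projective space by a diagonal involution, and it is rational. If $q>1$, the $\Gamma_q$-varieties $\PP(V_{2n})$ and $\PP(V_{2q})$ are equivalent, since their twists have classes $\pm2(n/q)\Ob_q(\tau)$ and $\pm2\Ob_q(\tau)$. By Lemma \ref{compare}, the source is then stably birational to $B_{q+1}$. By hypothesis, either $q$ is a prime $\geq5$, a case treated above, or $q\in\{2,3,4,9\}$. In these four cases $B_{q+1}$ is rational, by \cite{bd3}, \cite{bd4}, \cite{cd5} and Theorem \ref{main} respectively.
\end{proof}

\section{Appendix - Two rational normal curves}

We give here the two examples needed in Section \ref{mukaisection}, whose notation we keep. We abbreviate the monomial $x_ix_j$ by $[ij]$, and we call $i+j$ its weight.

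\begin{lemma}\label{examples}
For $n=7$ and $n=9$, the open set $\mathcal H^\circ$ is not empty.
\end{lemma}

\begin{proof}
In each case we give a subspace $N\subset V$ with coordinates $x_0,\dots,x_{n-2}$, and we restrict $\dim I$ equations of $\Sigma$ to it.

For $n=7$, the coordinates on $V$ are $(u,X,y)$, where $X$ is a skew $5\times5$ matrix and $y$ is a vector. The equations of $\Sigma$ are $uy_i=(-1)^{i+1}\Pf_i(X)$ and $Xy=0$, where $\Pf_i$ omits the $i$-th row and column. Take
\[
u=x_0,\qquad
X=\begin{pmatrix}
0&x_5&-x_4&-x_3&x_2\\
-x_5&0&x_3&0&x_1\\
x_4&-x_3&0&x_1&x_0\\
x_3&0&-x_1&0&0\\
-x_2&-x_1&-x_0&0&0
\end{pmatrix},\qquad
y=\begin{pmatrix}x_2\\-2x_3\\x_4\\-3x_5\\0\end{pmatrix}.
\]
Up to sign, the ten equations restrict to the following quadrics.
\[
\begin{array}{c|l}
\text{weight}&\text{quadrics}\\ \hline
2&[11]-[02]\\
3&[12]-[03]\\
4&[13]-[04],\quad [22]-2[13]+[04]\\
5&[23]-[14],\quad [23]+[14]-2[05]\\
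6&[15]-[33],\quad [24]+2[33]-3[15]\\
7&[34]-[25]\\
8&[35]-[44]
\end{array}
\]

For $n=9$, the coordinates on $V$ are $(u,X,Y,z)$, where $X$ and $Y$ are symmetric $3\times3$ matrices. The equations of $\Sigma$ are $\adj X=uY$, $\adj Y=zX$ and $XY=uz\cdot\mathrm{Id}$. Take
\[
u=x_0,\quad
X=\begin{pmatrix}x_5&x_4&x_2\\x_4&x_3&2x_1\\x_2&2x_1&0\end{pmatrix},\quad
Y=\begin{pmatrix}-4x_2&2x_3&x_5\\2x_3&-x_4&-x_6\\x_5&-x_6&0\end{pmatrix},\quad
z=-x_7 .
\]
Up to non-zero scalars, the $21$ equations restrict to the following quadrics.
\[
\begin{array}{c|l}
\text{weight}&\text{quadrics}\\ \hline
2&[11]-[02]\\
3&[12]-[03]\\
4&[22]-[04],\quad[22]-[13]\\
5&[23]-[14],\quad 2[14]-[23]-[05]\\
6&[24]-[33],\quad 2[24]-[33]-[15],\quad[24]-2[15]+[06]\\
7&2[34]-3[25]+[07],\quad[34]-2[16]+[07],\quad[25]-2[16]+[07]\\
8&[35]-[44],\quad 2[35]-[44]-[26],\quad[35]-2[26]+[17]\\
9&[45]-[36],\quad[45]-2[36]+[27]\\
10&[55]-[46],\quad[55]-[37]\\
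11&[56]-[47]\\
12&[66]-[57]
\end{array}
\]

In both tables, the coefficients of each quadric add up to zero. So $x_i=t^i$ defines a map $\varphi\colon\PP^1\to\Sigma$ of degree $n-2$, with $N_\varphi=N$. The quadrics in each row are linearly independent. For the row of weight $7$ in the second table, the coefficients of $[34],[25],[16]$ have determinant $-2$. In every other row, each quadric involves a monomial that the previous ones do not. Thus $I\to\Sym^2N^\vee$ is injective, and $\varphi\in\mathcal H^\circ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amitsur} S.~A.~Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. 62 (1955).

\bibitem{actp} A.~Auel, J.-L.~Colliot-Th\'el\`ene, R.~Parimala, \emph{Universal unramified cohomology of cubic fourfolds containing a plane}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

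\bibitem{bd4} F.~Bardelli, A.~Del Centina, \emph{The moduli space of genus four double covers of elliptic curves is rational}, Pacific J. Math. 144 (1990).

\bibitem{bd3} F.~Bardelli, A.~Del Centina, \emph{Bielliptic curves of genus three: canonical models and moduli space}, Indag. Math. 10 (1999).

\bibitem{bk} F.~A.~Bogomolov, P.~I.~Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. 126 (1985).

\bibitem{cd5} G.~Casnati, A.~Del Centina, \emph{The rationality of the moduli space of bielliptic curves of genus five}, Bull. London Math. Soc. 28 (1996).

\bibitem{cd} G.~Casnati, A.~Del Centina, \emph{A characterization of bielliptic curves and applications to their moduli spaces}, Ann. Mat. Pura Appl. 181 (2002).

\bibitem{cts} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups}, in: Algebraic groups and homogeneous spaces, Narosa, 2007, 113--186.

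\bibitem{cfoss} J.~E.~Cremona, T.~A.~Fisher, C.~O'Neil, D.~Simon, M.~Stoll, \emph{Explicit $n$-descent on elliptic curves, I. Algebra}, J. Reine Angew. Math. 615 (2008).

\bibitem{fv} G.~Farkas, A.~Verra, \emph{The geometry of the moduli space of odd spin curves}, Ann. of Math. 180 (2014).

\bibitem{hm} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem{katsylo} P.~I.~Katsylo, \emph{Rationality of the moduli spaces of hyperelliptic curves}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).

\bibitem{miyata} T.~Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. 41 (1971).

\bibitem{mukai7} S.~Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995), 1627--1644.

\bibitem{mukai9} S.~Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. 172 (2010), 1539--1558.

\bibitem{oneil} C.~O'Neil, \emph{The period-index obstruction for elliptic curves}, J. Number Theory 95 (2002).

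\bibitem{pagani} N.~Pagani, \emph{Moduli of abelian covers of elliptic curves}, arXiv:1303.2991.

\bibitem{rios} \'A.~D.~R\'ios Ortiz, \emph{The moduli of curves is stably rational for $g\leq10$}, arXiv:2612.18104.

\bibitem{sb} N.~I.~Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. 70 (1989).

\bibitem{stoenica} A.~Stoenic\u a, \emph{The bielliptic locus in the Hilbert scheme of canonical curves is unirational}, arXiv:2504.00789.

\bibitem{swinarski} D.~Swinarski, \emph{Some singular curves in Mukai's model of $\overline M_7$}, arXiv:2304.12936.

\bibitem{thomsen} J.~F.~Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998).

\bibitem{zarhin} Yu.~G.~Zarhin, \emph{Noncommutative cohomology and Mumford groups}, Mat. Zametki 15 (1974).

\end{thebibliography}

\end{document}
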